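\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{A note on transfer and super-harmonicity for\\ radii of convergence of $p$-adic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest radius of convergence of a $p$-adic differential equation on a disc obeys Dwork's transfer principle, and its logarithm is super-harmonic. The work of Kedlaya, Poineau, and Pulita leaves open whether the product of the $i$ smallest radii has the same two properties. We show that the answer is yes for $i=2$ and no for every $i\ge 3$, and that the largest possible failure of either property is exactly $i-2$. The counterexamples have coefficients in $\mathbb{Q}_p(t)$. We also find a substitute for super-harmonicity that always holds, and deduce an optimal bound for the number of end points of the controlling graph of a connection on a curve.
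\end{abstract}

\tableofcontents

\section{Introduction}

If a linear differential equation has holomorphic coefficients on a complex disc, each of its local solutions extends to the whole disc. Over a $p$-adic field the solutions usually stop converging earlier, and different solutions stop at different places. An equation of rank $n$ thus has $n$ radii of convergence at each point.

These radii were first studied by Dwork and Robba. Following Baldassarri (\cite{Bal}), one now views them as functions on a Berkovich curve. Pulita, Poineau--Pulita, and Kedlaya proved that these functions are continuous and are determined by their values on a locally finite graph, the controlling graph (\cite{Pul}, \cite{PP2}, \cite{Ked15}). This paper deals with two inequalities for their slopes which have remained undecided.

To state them, let $K$ be a large complete extension of $\mathbb{Q}_p$ (see Notation below). Denote by $D(a,s)$ the Berkovich open disc $|t-a|<s$, and by $x_{a,r}$ the point given by the Gauss norm with center $a$ and radius $r$. Let $M$ be a {\it differential module} of rank $n$ on $D=D(0,1)$, that is, a vector bundle with a connection. For $x\in D$, choose a complete extension $K'$ of $K$ and $u\in K'$ lying over $x$. The $i$-th {\it radius of convergence} $R_i(x)=R_i(M,x)$ is the largest $\rho\le 1$ such that $M$ has $n-i+1$ linearly independent horizontal sections on the disc $|t-u|<\rho$ over $K'$. Thus $R_1\le\dots\le R_n$. The $i$-th {\it partial height} is
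\[
H_i=R_1\cdots R_i.
\]
For a disc $B=D(a,s)\subset D$ with $s<1$, put
\[
\nu_i(B)=-\lim_{r\uparrow s}\frac{d\log H_i(x_{a,r})}{d\log r}.
\]
For $x=x_{a,s}\in D$ with $s>0$, let $\Delta_i(x)$ be the {\it Laplacian} of $\log H_i$ at $x$, that is, the sum of its slopes along all branches leaving $x$.

For the first radius, the signs of these numbers are known.

\begin{thm}[{\cite[Theorem~9.6.1]{pde}, \cite[Theorem~3.3.4]{Pul}}]\label{thm:first}
For all $B$ and $x$ as above, $\nu_1(B)\ge 0$ and $\Delta_1(x)\le 0$.
\end{thm}

The first inequality is a form of Dwork's transfer theorem: convergence can only improve as one moves into a disc. The second says that $\log H_1$ is super-harmonic.

\begin{prob}\label{prob}
Do the following hold for all $i=1,\dots,n$?
\begin{enumerate}
\item[(A)] (Transfer) $\nu_i(B)\ge 0$ for all $B$.
\item[(B)] (Super-harmonicity) $\Delta_i(x)\le 0$ for all $x$.
\end{enumerate}
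\end{prob}

Kedlaya proves (A) in residue characteristic zero, and expresses the hope that it can be extended to residue characteristic $p$ (\cite[Theorem~6.6, Remark~6.7]{Ked16}). Pulita proves (B) outside a locally finite exceptional set, and singles out its possible failure on that set as the main difference between $i=1$ and $i\ge 2$ (\cite[Introduction, Theorem~3.3.4]{Pul}). Poineau and Pulita obtain (B) under a non-Liouville hypothesis on the exponents and two further conditions (\cite[Theorem~2.4.9]{PP5}). The best unconditional estimate that we know of is their inequality $\Delta_i(x)\le i-1$ (\cite[Theorem~4]{PP4}). We settle both parts of the problem.

\begin{mthm}
\begin{enumerate}
\item[(i)] For all $M$, $B$, $x$, and $i$ as above,
\[
\nu_i(B)\ge-\max\{i-2,0\},\qquad \Delta_i(x)\le\max\{i-2,0\}.
\]
In particular, (A) and (B) are true for $i\le 2$.
\item[(ii)] Let $n\ge 3$ and let $\tau\in(p^{-1/2},1)$ be a real number. There is a differential system of rank $n$ with coefficients in $\mathbb{Q}_p(t)$ and no pole in $D$ such that, for $2\le i\le n$,
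\[
\nu_i(D(0,s))=-(i-2)\quad(\tau<s<1),\qquad \Delta_i(x_{0,\tau})=i-2.
\]
In particular, (A) and (B) are false for every $p$ and every $i\ge 3$.
\end{enumerate}
\end{mthm}

In rank three, the counterexample is the equation
\[
\frac{d}{dt}\left((1-t)\left(p\frac{d^2y}{dt^2}+t\frac{dy}{dt}-\alpha y\right)\right)=0
\]
for a suitable Liouville number $\alpha\in\mathbb{Z}_p$.

An important use of super-harmonicity is to bound the size of controlling graphs. We show that this can be done optimally although (B) fails. Let $X$ be a smooth projective connected curve of genus $g$ over $K$, and $Z\subset X(K)$ a finite set with $\chi:=2g-2+\#Z\ge 0$. Let $M$ be an algebraic vector bundle of rank $n$ with a connection on $X\setminus Z$. Its controlling graph $\Gamma(M)$ is obtained by attaching finite trees to the minimal skeleton $\Gamma_0$ of $(X,Z)$; the definitions are recalled in \S~\ref{sec:graph}. Let $I_i$ be the sum, over all $z\in Z$, of the $i$ largest formal slopes of $M$ at $z$. Put
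\[
d_i=i\chi+I_i,\qquad d=d_1+\dots+d_n.
\]

\begin{thm}\label{thm:graph}
The graph $\Gamma(M)$ has at most $d$ end points outside $\Gamma_0$. Apart from the nodes of $\Gamma_0$, it has at most $(n+1)d$ vertices, the points at which a radius changes slope being counted as vertices. The bound on end points is attained for $g=0$, every $n\ge 1$, and every $\chi\ge 1$.
\end{thm}

For $Z=\emptyset$, the two bounds are $n(n+1)(g-1)$ and $n(n+1)^2(g-1)$, and they account for all the radii at once. In comparison, \cite[Theorem~1]{PP4} gives $4(g-1)n\max\{n-1,2\}$ additional vertices for the first radius alone. The bounds given there for the higher radii are less explicit, and go through estimates for the exceptional sets.

Part (i) of Main Theorem is proved by separating off the radii that are as large as the generic disc allows, using decomposition theorems of Dwork--Robba and Kedlaya. Horizontal sections on a disc must lie in the corresponding summand near the boundary; we use this observation as Ohkubo does in \cite[\S~4]{Ohk}. Part (ii) uses the classical conjugation between the Hermite operator and $t\,d/dt$. The effect of a Liouville exponent on the cokernel of an operator is also classical (see \cite{Rob} and \cite[Chapter~13]{pde}, in particular Monsky's example). Theorem~\ref{thm:graph} follows the counting strategy of \cite{PP4}, with Lemma~\ref{lem:key} in place of super-harmonicity.

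The number $\alpha$ is constructed in Appendix~1. Appendix~2 contains the example showing that Theorem~\ref{thm:graph} is optimal.

\subsection*{Notation}

We fix a prime $p$, normalize $|p|=p^{-1}$, and write $\omega=p^{-1/(p-1)}$, $\partial=d/dt$, and $\mathbb{N}=\{0,1,\dots\}$. The radii are unchanged by extension of the base field. We therefore take $K$ algebraically closed and spherically complete, with $|K^{\times}|=\mathbb{R}_{>0}$. Every point of the Berkovich affine line is then of the form $x_{a,r}$ with $a\in K$ and $r\ge 0$.

On an open disc of radius $s$, the radii are defined in the same way, with $\rho\le s$ in place of $\rho\le 1$. Rescaling the coordinate reduces this case to that of $D$ and does not change any slope. We put $H_0=1$, so that $\nu_0=\Delta_0=0$. Statements in \cite{Ked16} and \cite{Pul} are numbered as in the arXiv versions.

\section{Variation of radii of convergence}\label{sec:var}

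We collect the known facts on slopes that we need, and put them in a convenient form. In this section and the next, $M$ is a differential module of rank $n$ on $D$.

\begin{thm}[{\cite{Pul}, \cite{PP2}, \cite{Ked15}}]\label{thm:fin}
The functions $R_i$ are continuous. They are constant on each connected component of the complement of some locally finite graph in $D$. For $s<1$, the function $\log R_i(x_{a,r})$ of $\log r\in(-\infty,\log s]$ is piecewise affine with finitely many pieces.
\end{thm}

Let $N$ be a differential module on an open subset $V$ of the affine line, and let $x=x_{a,r}\in V$ with $r>0$. We denote by
\[
S_1(N,x)\le S_2(N,x)\le\dots\le r
\]
the (extrinsic) {\it subsidiary radii} of $N$ over the completed residue field of $x$ (\cite[\S~9.8]{pde}). For a trivial module they are all equal to $r$.

\begin{thm}\label{thm:sub}
\begin{enumerate}
\item[(i)] (\cite[\S\S~6.2, 9.8]{pde}) The multiset of subsidiary radii is invariant under duality. For an extension, it is the union of the multisets of the submodule and the quotient.
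\item[(ii)] (\cite[Theorem~3.3.4]{Pul}) The function $r\mapsto S_i(N,x_{a,r})$ is continuous where it is defined.
\item[(iii)] (\cite[Theorem~11.9.2]{pde}) We have $S_i(M,x_{a,r})=\min\{R_i(x_{a,r}),r\}$.
\item[(iv)] (Christol--Dwork, \cite[Corollary~6.5.4]{pde}) Let $N$ be attached to the operator $\partial^n+a_1\partial^{n-1}+\dots+a_n$. Let $\gamma_1\ge\dots\ge\gamma_n$ be the absolute values at $x_{a,r}$ of the roots of the commutative polynomial $T^n+a_1T^{n-1}+\dots+a_n$. If $\gamma_i>1/r$, then $S_i(N,x_{a,r})=\omega/\gamma_i$.
\end{enumerate}
\end{thm}

For an open disc $B\subset D$, let $h(B)$ be the dimension of the space of horizontal sections of $M$ on $B$, and put
\[
q(B)=n-h(B).
\]
If $B'\subset B$, then $q(B')\le q(B)$. The number $h(B)$ is invariant under extension of $K$, because all norms on a finite dimensional $K$-vector space are equivalent. Hence, for $r<\rho\le 1$,
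\begin{equation}\label{eq:q}
R_i(x_{a,r})\ge\rho\iff i>q(D(a,\rho)).
\end{equation}

From now on, we consider only discs $B=D(a,s)$ such that each $\log R_i(x_{a,r})$ is an affine function of $\log r$ for $r<s$ close to $s$. We refer to this range of $r$ as {\it near the boundary} of $B$. The condition is automatic if $s<1$, and it will hold for the discs of radius $1$ in \S~\ref{sec:graph}. Let $\sigma_i(B)$ be the slope of this affine function, so that
\[
\nu_i(B)=-\sigma_1(B)-\dots-\sigma_i(B).
\]

\begin{lem}\label{lem:germ}
Let $B=D(a,s)$. For $i>q(B)$, the function $R_i$ is constant on $B$ and is at least $s$. There is an integer $k(B)$ with $0\le k(B)\le q(B)$ such that, near the boundary of $B$,
\[
R_i(x_{a,r})<r\quad(i\le k(B)),\qquad R_i(x_{a,r})=r\quad(k(B)<i\le q(B)).
\]
\end{lem}
\begin{proof}
The first assertion follows from (\ref{eq:q}), since $D(b,\rho)=D(a,\rho)$ when $|b-a|<s\le\rho$. The spaces of horizontal sections on $D(a,\rho)$ decrease as $\rho\uparrow s$, so $q(D(a,\rho))=q(B)$ for $\rho<s$ close to $s$. By (\ref{eq:q}), we then have $R_i(x_{a,r})\le r$ near the boundary for $i\le q(B)$. Finally, a non-positive affine function on an open interval is either identically zero or everywhere negative.
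\end{proof}

\begin{dfn}
Let $x=x_{a,s}\in D$ with $s>0$. Denote by $\B(x)$ the set of discs $D(b,s)$ with $|b-a|\le s$. Denote by $B_x^+$ the disc $D(a,s')$, where $s'\in(s,1)$ is so close to $s$ that, for $s<r\le s'$, the functions $\log R_i(x_{a,r})$ are affine in $\log r$ and $q(D(a,r))$ is constant. The numbers $\sigma_i$, $\nu_i$, $k$, and $q$ of $B_x^+$ do not depend on $s'$. Let $k(x)$ be the number of $i$ such that $R_i(x)<s$.
\end{dfn}

With this notation,
\[
\Delta_i(x)=\sum_{B\in\B(x)}\nu_i(B)-\nu_i(B_x^+),
\]
and almost all terms of the sum vanish. By (\ref{eq:q}), $q(B_x^+)$ is the number of $i$ such that $R_i(x)\le s$. By continuity, for $B\in\B(x)$,
\[
k(x)\le k(B)\le q(B)\le q(B_x^+).
\]

Problem~\ref{prob} has a positive answer as long as the radii involved are smaller than the generic disc. By Theorem~\ref{thm:sub}~(iii), this result of Kedlaya reads as follows.

\begin{thm}[{\cite[Theorem~11.3.2 (b), (c), (d)]{pde}}]\label{thm:var}
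\begin{enumerate}
\item[(i)] If $i\le k(B)$, then $\nu_i(B)\ge 0$.
\item[(ii)] The number $\nu_i(B)$ is an integer if $i=k(B)$, or if $i<k(B)$ and $R_i<R_{i+1}$ near the boundary of $B$.
\item[(iii)] If $i\le k(x)$, then $\Delta_i(x)\le 0$.
\end{enumerate}
\end{thm}

For the remaining indices, we start from the following estimates.

\begin{lem}\label{lem:slope}
Let $x=x_{a,s}$ and $k(x)<l\le q(B_x^+)$. Then $\sigma_l(B_x^+)\le 1$. For $B\in\B(x)$, we have $\sigma_l(B)\ge 1$ if $l\le q(B)$, and $\sigma_l(B)=0$ otherwise.
\end{lem}
\begin{proof}
We have $R_l(x)=s$. By (\ref{eq:q}), $R_l(x_{a,r})\le r$ for $r>s$ close to $s$, which gives the first inequality. If $B=D(b,s)$ and $l\le q(B)$, then $R_l(x_{b,r})\le r$ for $r<s$ close to $s$, which gives the second. If $l>q(B)$, then $R_l$ is constant on $B$.
\end{proof}

\section{Decomposition by radii of convergence}

We shall use two decomposition theorems, one near a point and one on a disc.

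\begin{thm}[{Dwork--Robba, \cite[\S~4]{DR}, \cite[Theorem~4.1.1]{PP3}}]\label{thm:DR}
Let $x=x_{a,s}\in D$ with $s>0$. On some open neighborhood $V$ of $x$, there is a decomposition of differential modules $M|_V=M'\oplus M''$ such that all subsidiary radii of $M'$ at $x$ are less than $s$, and all those of $M''$ are equal to $s$.
\end{thm}

\begin{thm}[{Kedlaya, \cite[Theorem~12.4.1]{pde}}]\label{thm:disc}
Let $B\subset D$ be an open disc and $1\le k<n$. Suppose that, near the boundary of $B$, the product $S_1\cdots S_k$ is constant and $S_k<S_{k+1}$. Then $M|_B=M'\oplus M''$, where near the boundary the subsidiary radii of $M'$ are $S_1,\dots,S_k$ and those of $M''$ are $S_{k+1},\dots,S_n$.
\end{thm}

The horizontal sections of the two kinds of summands are described by the next two statements.

\begin{thm}[{Dwork, \cite[Theorem~9.6.1]{pde}}]\label{thm:transfer}
Let $N$ be a differential module on the closed disc $|t-a|\le r$. If $S_1(N,x_{a,r})=r$, then $N$ is trivial on $D(a,r)$.
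\end{thm}

\begin{lem}[{cf. \cite[Lemma~4.1]{Ohk}}]\label{lem:nosol}
Let $N$ be a differential module on a connected open subset $V$ of the affine line. If all subsidiary radii of $N$ at some point $x_{a,r}\in V$ with $r>0$ are less than $r$, then $N$ has no non-zero horizontal section on $V$.
\end{lem}
\begin{proof}
Such a section vanishes nowhere, so it generates a trivial submodule of rank one. By Theorem~\ref{thm:sub}~(i), $r$ would be a subsidiary radius of $N$ at $x_{a,r}$.
\end{proof}

\section{Proof of Main Theorem}

\subsection*{The inequalities}

We need one lemma for each inequality.

\begin{lem}\label{lem:A}
Let $B=D(a,s)$, $k=k(B)$, and $q=q(B)$. For $i\ge k$,
\begin{equation}\label{eq:nu}
\nu_i(B)=\nu_k(B)-(\min\{i,q\}-k).
\end{equation}
If $q>k$, then $k\ge 1$ and $\nu_k(B)\ge 1$.
\end{lem}
\begin{proof}
The formula follows from Lemma~\ref{lem:germ}. Assume that $q>k$. If $k=0$, then $S_1(M,x_{a,r})=r$ near the boundary. Theorem~\ref{thm:transfer} shows that $M$ is trivial on $B$, so $q=0$, a contradiction. Hence $k\ge 1$.

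By Theorem~\ref{thm:var}, $\nu_k(B)$ is a non-negative integer. Suppose that it is zero. Near the boundary, $S_1\cdots S_k=H_k$ is then constant, and $S_k<r=S_{k+1}$. Theorem~\ref{thm:disc} gives a direct summand $M''$ of $M|_B$ of rank $n-k$, all of whose subsidiary radii are equal to $r$ near the boundary. By Theorem~\ref{thm:transfer}, $M''$ is trivial. Thus $h(B)\ge n-k$, which contradicts $q>k$.
\end{proof}

\begin{lem}\label{lem:B}
Let $x=x_{a,s}$ and $k=k(x)<n$. Suppose that $q(B)=k$ for all $B\in\B(x)$. Then, for $s'>s$ close to $s$, there is a differential submodule $N$ of $M|_{D(a,s')}$ of rank $n-k$ such that
\[
R_j(N,x_{a,r})=\min\{R_{k+j}(M,x_{a,r}),s'\}\qquad(s<r<s',\ 1\le j\le n-k).
\]
\end{lem}
\begin{proof}
If $k=0$, take $N=M|_{D(a,s')}$. Otherwise, let $M|_V=M'\oplus M''$ be as in Theorem~\ref{thm:DR}, so that $M''$ has rank $n-k$. After shrinking $V$, we may assume that
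\[
V=D(a,s')\setminus\bigcup_{j=1}^{m}\{|t-b_j|\le s''\},\qquad s''<s<s',
\]
where the discs $B_j=D(b_j,s)$ are distinct elements of $\B(x)$.

We first extend $M''$ across the holes of $V$. Since $h(B_j)=n-k$, the horizontal sections on $B_j$ generate a trivial subbundle $T_j\subset M|_{B_j}$ of rank $n-k$. By Theorem~\ref{thm:sub}~(ii), the subsidiary radii of $M'$ at $x_{b_j,r}$ are less than $r$ for $r<s$ close to $s$. By Lemma~\ref{lem:nosol}, $M'$ has no non-zero horizontal section on the annulus $B_j\cap V$. Hence $T_j\subset M''$ on this annulus. Both are subbundles of rank $n-k$, so they coincide there. Therefore $M''$ and the $T_j$ glue to a differential submodule $N$ of $M|_{D(a,s')}$. The quotient $Q$ satisfies $Q|_V\cong M'$.

We now compare the radii. By continuity, after decreasing $s'$, every subsidiary radius of $Q$ at $x_{a,r}$ is smaller than every subsidiary radius of $N$ at $x_{a,r}$ for $s\le r<s'$. By Theorem~\ref{thm:sub}~(i) and (iii),
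\[
\min\{R_j(N,x_{a,r}),r\}=\min\{R_{k+j}(M,x_{a,r}),r\}.
\]
Let $r<\rho\le s'$. Lemma~\ref{lem:nosol}, applied at $x$, shows that $Q$ has no non-zero horizontal section on $D(a,\rho)$. Thus $N$ and $M$ have the same horizontal sections on this disc. By (\ref{eq:q}), the inequalities $R_j(N,x_{a,r})\ge\rho$ and $R_{k+j}(M,x_{a,r})\ge\rho$ are equivalent. This proves the formula.
\end{proof}

\begin{proof}[Proof of Main Theorem (i)]
Let $k=k(B)$. If $i\le k$ or $q(B)=k$, then $\nu_i(B)\ge 0$ by Theorem~\ref{thm:var}~(i) and (\ref{eq:nu}). Otherwise, Lemma~\ref{lem:A} gives
\[
\nu_i(B)\ge 1-(i-k)\ge 2-i.
\]
This proves the first inequality.

For the second, let $x=x_{a,s}$, and now put $k=k(x)$. The radii of index greater than $q(B_x^+)$ are constant near $x$, so we may assume that $i\le q(B_x^+)$. By Theorem~\ref{thm:var}~(iii), we may assume that $i>k$, and we have $\Delta_k(x)\le 0$. Hence
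\begin{equation}\label{eq:Delta}
\Delta_i(x)\le\sum_{l=k+1}^{i}\Bigl(\sigma_l(B_x^+)-\sum_{B\in\B(x)}\sigma_l(B)\Bigr).
\end{equation}

Suppose first that $q(B)>k$ for some $B\in\B(x)$. Then $k\ge 1$, since otherwise Theorem~\ref{thm:transfer} would give $q(B)=0$. By Lemma~\ref{lem:slope}, each summand of the outer sum in (\ref{eq:Delta}) is at most $1$, and the one with $l=k+1$ is at most $0$. Thus $\Delta_i(x)\le i-k-1\le i-2$.

Suppose next that $q(B)=k$ for all $B\in\B(x)$. Then all the $\sigma_l(B)$ in (\ref{eq:Delta}) vanish. Take $N$ as in Lemma~\ref{lem:B}. For $l\le i$ and $r>s$ close to $s$, we have $R_l(M,x_{a,r})\le r<s'$. The right-hand side of (\ref{eq:Delta}) is therefore $-\nu_{i-k}(D(a,r))$ computed for $N$. By the first inequality applied to $N$, it is at most $\max\{i-k-2,0\}$.
\end{proof}

\subsection*{The counterexample}

Fix $n\ge 3$, $\tau\in(p^{-1/2},1)$, and an integer $m\ge n-2$ prime to $p$. By Lemma~\ref{lem:Liouville} in Appendix~1, there are $\alpha\in\mathbb{Z}_p$ and $C>0$ with the following properties.
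\begin{enumerate}
\item[(a)] We have $|l-\alpha|\ge C\tau^l$ for all $l\in\mathbb{N}$.
\item[(b)] Each residue class modulo $m$ contains infinitely many $l\in\mathbb{N}$ such that $|l-\alpha|\le\tau^l$.
\end{enumerate}
Put
\[
L=p\partial^2+t\partial-\alpha,\qquad f_j=\frac{t^j}{1-t^m}\quad(0\le j\le n-3).
\]
Let $M$ be the differential module on $D$ whose horizontal sections are the solutions $(y,w,c_0,\dots,c_{n-3})$ of the system
\[
\partial y=w,\qquad p\,\partial w=\alpha y-tw+\sum_jc_jf_j,\qquad \partial c_j=0.
\]
On a disc, a horizontal section thus consists of constants $c_j$ and a function $y$ such that
\begin{equation}\label{eq:inhom}
Ly=\sum_jc_jf_j.
\end{equation}

\begin{lem}\label{lem:E}
Let $B$ be an open disc of radius $\rho>p^{-1/2}$ over a complete extension of $K$. The series
\[
E=\sum_{j=0}^{\infty}\frac{p^j}{2^jj!}\partial^{2j}
\]
defines a linear automorphism of $\mathcal{O}(B)$, and $LE=E(t\partial-\alpha)$. If $B=D(0,\rho)$ with $\rho\le 1$ and $f\in\mathbb{Z}_p[\![t]\!]$, then $E^{-1}f\in f+p\mathbb{Z}_p[\![t]\!]$.
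\end{lem}
\begin{proof}
The $j$-th term is $p^j$ times the integer $(2j)!/(2^jj!)$ times $\partial^{2j}/(2j)!$. Fix a center of $B$. For the Gauss norm of radius $r\in(p^{-1/2},\rho)$, this term has operator norm at most $(pr^2)^{-j}$. Hence $E$ converges and $E-1$ has norm less than $1$ for each such $r$. The inverse is $\sum_{j\ge 0}(1-E)^j$. The last assertion follows because $E-1$ maps $\mathbb{Z}_p[\![t]\!]$ into $p\mathbb{Z}_p[\![t]\!]$.

From $[\partial^{2j},t\partial]=2j\,\partial^{2j}$, we get $[E,t\partial]=p\partial^2E$. This is the identity $LE=E(t\partial-\alpha)$.
\end{proof}

\begin{lem}\label{lem:count}
Let $p^{-1/2}<\rho\le 1$.
\begin{enumerate}
\item[(i)] We have $h(D(0,\rho))=n-2$ if $\rho\le\tau$, and $h(D(0,\rho))=0$ if $\rho>\tau$.
\item[(ii)] Let $b$ belong to a complete extension of $K$, with $\rho\le|b|<1$. Then $h(D(b,\rho))=n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
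By Lemma~\ref{lem:E}, the substitution $y=Ez$ turns (\ref{eq:inhom}) into
\[
(t\partial-\alpha)z=F,\qquad F=\sum_jc_jE^{-1}f_j.
\]

(i) Write $F=\sum_lF_lt^l$. Since $\alpha\notin\mathbb{N}$ by (a), the only formal solution is
\[
z=\sum_{l\in\mathbb{N}}\frac{F_l}{l-\alpha}t^l.
\]
If all $c_j$ vanish, then $z=0$. Otherwise, we may assume that $\max_j|c_j|=|c_{j_0}|=1$. By Lemma~\ref{lem:E}, $F$ is congruent to $\sum_jc_jf_j$ modulo $p$. Hence $|F_l|\le 1$ for all $l$, and $|F_l|=1$ for $l\equiv j_0\pmod m$. By (a) and (b), the radius of convergence of $z$ is exactly $\tau$. So every choice of the $c_j$ gives one horizontal section if $\rho\le\tau$, and no non-zero choice gives one if $\rho>\tau$.

(ii) As $\alpha\in\mathbb{Z}_p$, the series $\varphi=\sum_l\binom{\alpha}{l}(t/b-1)^l$ is a unit on $D(b,\rho)$. So is $t$. We have $t\partial-\alpha=t\varphi\circ\partial\circ\varphi^{-1}$. This operator is surjective on $\mathcal{O}(D(b,\rho))$ with one dimensional kernel, because $\partial$ is. Together with the $n-2$ constants $c_j$, this gives dimension $n-1$.
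\end{proof}

\begin{proof}[Proof of Main Theorem (ii)]
We claim that, for $p^{-1/2}<r<1$,
\begin{equation}\label{eq:radii}
R_1(x_{0,r})=\frac{\omega}{pr},\qquad R_2(x_{0,r})=r,\qquad R_i(x_{0,r})=\max\{r,\tau\}\quad(3\le i\le n).
\end{equation}
The module $M$ is an extension of a trivial module of rank $n-2$ by the rank two module of the equation $Ly=0$. At $x_{0,r}$, the larger root of $T^2+(t/p)T-\alpha/p$ has absolute value $pr$, since $(pr)^2>p\ge|\alpha/p|$. As $pr>1/r$, Theorem~\ref{thm:sub} gives the value of $R_1$. Lemma~\ref{lem:count}~(ii), applied with $\rho=r$ to a point $b$ lying over $x_{0,r}$, shows that $R_2(x_{0,r})\ge r$. By (\ref{eq:q}) and Lemma~\ref{lem:count}~(i), we have $R_i(x_{0,r})>r$ exactly when $i\ge 3$ and $r<\tau$, and then $R_i(x_{0,r})=\tau$. This proves (\ref{eq:radii}).

Let $x=x_{0,\tau}$ and $B_0=D(0,\tau)$. By (\ref{eq:radii}), we have $\nu_1(B_0)=\nu_1(B_x^+)=1$, and, for $i\ge 2$,
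\[
\nu_i(B_0)=0,\qquad\nu_i(D(0,s))=-(i-2)\quad(\tau<s<1).
\]
It remains to see that the other discs $B\in\B(x)$ do not contribute to the Laplacian. Since $k(x)=1$, Theorem~\ref{thm:var} gives $\nu_1(B)\ge 0$ and $\sum_{B\ne B_0}\nu_1(B)=\Delta_1(x)\le 0$. Hence $\nu_1(B)=0$ for $B\ne B_0$. For such $B$, we have $q(B)=1$ by Lemma~\ref{lem:count}~(ii), so $R_2,\dots,R_n$ are constant on $B$. Thus $\nu_i(B)=0$ for all $i$, and $\Delta_i(x)=i-2$ for $i\ge 2$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] The module $M$ comes from an algebraic connection on the complement of $\{t^m=1\}\cup\{\infty\}$ in $\mathbb{P}^1$, and $D$ is a component of the complement of the skeleton. So it is also a counterexample in the algebraic setting of \cite{Ked16}.
\item[(ii)] If $\tau\notin p^{\mathbb{Q}}$, then $x_{0,\tau}$ is of type $3$ over $\mathbb{C}_p$. Hence a radius can change slope at a point of type $3$. The assertion in \cite[Theorem~5.5, Remark~6.8]{Ked16} that slopes change only at points of type $2$ therefore requires enlarging the value group. Over our field $K$ there are no points of type $3$.
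\item[(iii)] The Liouville number $\alpha$ is transcendental. We do not decide (A) or (B) for $i\ge 3$ within the smaller class of equations defined over $\overline{\mathbb{Q}}(t)$.
\end{enumerate}
\end{rem}

\section{Size of controlling graphs}\label{sec:graph}

\subsection*{A substitute for super-harmonicity}

Let $M$ again be any differential module of rank $n$ on $D$. The inequality (B) becomes true if one keeps only the discs $B$ with $i\le q(B)$.

\begin{lem}\label{lem:key}
Let $x=x_{a,s}\in D$ with $s>0$. Let $\mathfrak{V}\subset\B(x)$ be a non-empty finite set such that $i\le q(B)$ for all $B\in\mathfrak{V}$. Then
\[
\sum_{B\in\mathfrak{V}}\nu_i(B)\le\nu_i(B_x^+).
\]
\end{lem}
\begin{proof}
Put $k=k(x)$. If $i\le k$, this follows from Theorem~\ref{thm:var}~(i) and (iii). Let $i>k$. By Lemma~\ref{lem:slope} and the case of the index $k$,
\[
\sum_{B\in\mathfrak{V}}\nu_i(B)\le\sum_{B\in\mathfrak{V}}\bigl(\nu_k(B)-(i-k)\bigr)\le\nu_k(B_x^+)-(i-k)\le\nu_i(B_x^+).\qedhere
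\]
\end{proof}

\begin{dfn}
Put $\mu_i(B)=\max\{\nu_i(B),0\}$ if $i\le q(B)$, and $\mu_i(B)=0$ if $i>q(B)$. For $x$ as above, put
\[
\delta_i(x)=\mu_i(B_x^+)-\sum_{B\in\B(x)}\mu_i(B),\qquad\delta(x)=\sum_{i=1}^n\delta_i(x).
\]
\end{dfn}

\begin{lem}\label{lem:mu}
\begin{enumerate}
\item[(i)] We have $\delta_i(x)\ge 0$.
\item[(ii)] The sum $\sum_i\mu_i(B)$ belongs to $\frac12\mathbb{Z}$. It is at least $1$ unless all $\nu_i(B)$ vanish.
\item[(iii)] Let $B\in\B(x)$. If $q(B)=q(B_x^+)$ and $\mu_i(B)=\mu_i(B_x^+)$ for all $i$, then $\nu_i(B)=\nu_i(B_x^+)$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\mathfrak{V}$ be the set of $B\in\B(x)$ with $\mu_i(B)>0$. If it is empty, the assertion is clear. Otherwise $i\le q(B_x^+)$, and Lemma~\ref{lem:key} applies.

(ii) Put $k=k(B)$ and $\nu_i=\nu_i(B)$. Let $J$ consist of $0$, $k$, and the indices $0<j<k$ such that $R_j<R_{j+1}$ near the boundary of $B$. For $j\in J$, the number $\nu_j$ is a non-negative integer. Between consecutive elements $j<j'$ of $J$, the function $i\mapsto\nu_i$ is affine, so
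\begin{equation}\label{eq:half}
\sum_{i=j+1}^{j'}\nu_i=(j'-j)\nu_j+\tfrac12(j'-j+1)(\nu_{j'}-\nu_j)\in\tfrac12\mathbb{Z}.
\end{equation}
We have $\mu_i(B)=\nu_i$ for $i\le k$, and $\mu_i(B)\in\mathbb{Z}$ for $i>k$ by (\ref{eq:nu}). This proves the first assertion. If $\sum_i\mu_i(B)<1$, then $\nu_j=0$ for $j\in J$, hence for all $j\le k$. By Lemma~\ref{lem:A}, $q(B)=k$, and all $\nu_i$ vanish.

(iii) Suppose that $i$ is the least index with $\nu_i(B)\ne\nu_i(B_x^+)$. Then $i\le q(B)$, and $\nu_i(B)<\nu_i(B_x^+)$ by Lemma~\ref{lem:key}. Since $\mu_i(B)=\mu_i(B_x^+)$, we get $\nu_i(B)<0$. By Theorem~\ref{thm:var}~(i) and Lemma~\ref{lem:A}, this forces $i\ge k(B)+2$. Thus $R_{i-1}=R_i=r$ near the boundary of $B$, and $R_{i-1}(x)=R_i(x)$. By the choice of $i$,
\[
\sigma_{i-1}(B_x^+)=\sigma_{i-1}(B)=1,\qquad\sigma_i(B_x^+)<\sigma_i(B)=1.
\]
Hence $R_i(x_{a,r})<R_{i-1}(x_{a,r})$ for $r>s$ close to $s$, which is impossible.
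\end{proof}

\subsection*{Radii on a curve}

Let $X$, $Z$, and $M$ be as in Theorem~\ref{thm:graph}. We follow \cite[\S\S~2, 5]{Ked16}. The {\it minimal skeleton} $\Gamma_0$ is the complement in $X^{\mathrm{an}}$ of the union of the open discs not meeting $Z$. It is a finite graph containing $Z$. For $x\in\Gamma_0\setminus Z$, let $g(x)$ be the genus of $x$, let $\val(x)$ be its valency in $\Gamma_0$, and put $\kappa(x)=2g(x)-2+\val(x)$. By minimality and the genus formula,
\[
\kappa(x)\ge 0,\qquad\sum_{x\in\Gamma_0\setminus Z}\kappa(x)=\chi.
\]
The {\it nodes} of $\Gamma_0$ are the points of $Z$ and the points with $g(x)>0$ or $\val(x)\ne 2$.

The radii $R_i\le 1$ are defined on $X^{\mathrm{an}}\setminus Z$ as in the Introduction, the largest open disc around $u$ that avoids $Z$ being given radius $1$. Each component of $X^{\mathrm{an}}\setminus\Gamma_0$ is isomorphic to $D$, and on it these radii are the ones studied so far. For $x\in\Gamma_0\setminus Z$, let $\B(x)$ be the set of components with boundary point $x$.

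The {\it controlling graph} $\Gamma(M)$ is the complement in $X^{\mathrm{an}}$ of the union of the open discs which avoid $\Gamma_0$ and on which all the radii are constant. A point of $\Gamma(M)$ is a {\it vertex} unless it has valency two and every $\log R_i$ is affine near it along $\Gamma(M)$. We write $\lambda_{i,b}$ for the outgoing slope of $\log H_i$ along a branch $b$.

\begin{thm}\label{thm:curve}
\begin{enumerate}
\item[(i)] (\cite[Theorem~5.5]{Ked16}) The graph $\Gamma(M)$ is finite and has finitely many vertices. The radii are continuous and factor through the retraction onto $\Gamma(M)$. The slope $\lambda_{i,b}$ is an integer if $i=n$ or if $R_i<R_{i+1}$ along $b$.
\item[(ii)] (\cite[Theorem~6.2]{Ked16}) Close to $z\in Z$, the slope of $\log H_i$ in the direction of $z$ is minus the sum of the $i$ largest formal slopes of $M$ at $z$.
\item[(iii)] (\cite[Theorem~5.3.6]{Ked15}; \cite[Theorem~3]{PP4} with \cite{BP}) If $x\in\Gamma_0\setminus Z$ and $R_i(x)<1$, then the sum of $\lambda_{i,b}$ over all branches $b$ at $x$ is at most $i\kappa(x)$.
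\end{enumerate}
\end{thm}

The radii are constant near each $K$-point outside $Z$, so $\delta_i$ is already defined at every point of $\Gamma(M)\setminus\Gamma_0$. For $x\in\Gamma_0\setminus Z$, we put
\[
\delta_i(x)=i\kappa(x)-\sum_{b\subset\Gamma_0}\lambda_{i,b}-\sum_{B\in\B(x)}\mu_i(B),\qquad\delta(x)=\sum_{i=1}^n\delta_i(x),
\]
where $b$ runs over the branches of $\Gamma_0$ at $x$.

\begin{prop}\label{prop:mass}
For $x\in\Gamma(M)\setminus Z$, we have $\delta_i(x)\ge 0$ and $\delta(x)\in\frac12\mathbb{Z}$. Moreover,
\[
\sum_{x\in\Gamma(M)\setminus Z}\delta_i(x)=d_i.
\]
\end{prop}
\begin{proof}
Outside $\Gamma_0$, the first two assertions follow from Lemma~\ref{lem:mu}. Let $x\in\Gamma_0\setminus Z$, and let $k$ be the number of radii that are less than $1$ at $x$. If $i\le k$, then $\mu_i(B)=\nu_i(B)$ for $B\in\B(x)$, and $\delta_i(x)\ge 0$ is Theorem~\ref{thm:curve}~(iii).

Let $i>k$. The functions $R_{k+1},\dots,R_i$ attain their maximum $1$ at $x$, so $\lambda_{i,b}\le\lambda_{k,b}$ for every branch $b$ at $x$. In particular $\nu_i(B)\le\nu_k(B)$. Since $\nu_k(B)\ge 0$, we get $\mu_i(B)\le\nu_k(B)$. As $\kappa(x)\ge 0$, it follows that $\delta_i(x)\ge\delta_k(x)\ge 0$, where $\delta_0=0$. By Theorem~\ref{thm:curve}~(i), the computation (\ref{eq:half}) also gives $\sum_i\lambda_{i,b}\in\frac12\mathbb{Z}$. Hence $\delta(x)\in\frac12\mathbb{Z}$.

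To compute the sum, let $B$ be a component of $X^{\mathrm{an}}\setminus\Gamma_0$. Subdivide the tree $\Gamma(M)\cap B$ at its vertices and at the finitely many points where $q$ jumps. Then $\mu_i(D(a,r))$ is constant as $x_{a,r}$ runs through an open edge. Also, $\mu_i$ vanishes on discs that avoid $\Gamma(M)$. Hence the sum of $\delta_i(x)$ over $\Gamma(M)\cap B$ telescopes to $\mu_i(B)$.

These contributions cancel the terms $-\mu_i(B)$ in the sum over $\Gamma_0\setminus Z$. In that sum, the slopes $\lambda_{i,b}$ at the two ends of an edge of finite length also cancel. What remains is $i\chi$, minus the slopes along the edges leading to $Z$. By Theorem~\ref{thm:curve}~(ii), this is $i\chi+I_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $e$ be the number of end points of $\Gamma(M)$ outside $\Gamma_0$, and let $x$ be one of them. The radii are constant on each $B\in\B(x)$, so $\delta(x)=\sum_i\mu_i(B_x^+)$. If all $\nu_i(B_x^+)$ were zero, the radii would be constant on a disc containing $x$, contrary to $x\in\Gamma(M)$. Hence $\delta(x)\ge 1$ by Lemma~\ref{lem:mu}~(ii). Proposition~\ref{prop:mass} now gives $e\le d$. It also shows that at most $2(d-e)$ other points satisfy $\delta>0$.

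A tree with $e'$ end points attached to $\Gamma_0$ has one point of attachment and at most $e'-1$ branch points outside $\Gamma_0$. There are thus at most $e$ points of these two kinds in all.

Let $x$ be any remaining vertex which is not a node of $\Gamma_0$. It has valency two in $\Gamma(M)$, and some $\log H_i$ changes slope at $x$. If $x\in\Gamma_0$, then $\delta_i(x)=-\sum_b\lambda_{i,b}\ne 0$, so $\delta(x)>0$. If $x\notin\Gamma_0$, let $B$ be the only element of $\B(x)$ that meets $\Gamma(M)$. By Lemma~\ref{lem:mu}~(iii), either $\delta(x)>0$ or $q(B)<q(B_x^+)$. Along the path from an end point to $\Gamma_0$, the function $q$ is non-decreasing. It takes values in $\{1,\dots,n\}$, since the radii are constant on a disc with $q=0$. So the second alternative occurs at most $(n-1)e$ times.

Altogether, the number of vertices other than the nodes of $\Gamma_0$ is at most
\[
e+e+2(d-e)+(n-1)e\le(n+1)d.
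\]
The last assertion of the theorem is proved in Appendix~2.
\end{proof}

\section{Appendix 1: Some Liouville numbers}

\begin{lem}\label{lem:Liouville}
Let $0<\tau<1$, and let $m\ge 1$ be prime to $p$. There are $\alpha\in\mathbb{Z}_p$ and $C>0$ such that $|l-\alpha|\ge C\tau^l$ for all $l\in\mathbb{N}$, and such that each residue class modulo $m$ contains infinitely many $l\in\mathbb{N}$ with $|l-\alpha|\le\tau^l$.
\end{lem}
\begin{proof}
Write $\tau=p^{-c}$ with $c>0$, and let $v_p$ be the $p$-adic valuation. We define integers $l_1<l_2<\cdots$, and put $e_j=\lceil cl_j\rceil$. Choose $l_1\ge 1$ so large that
\[
e_1>\log_pl_1,\qquad cp^{e_1}\ge 2+\log_pm.
\]
Given $l_j$, choose $u_j\in\{1,\dots,pm\}$ with $u_j\equiv 1\pmod p$ and $u_jp^{e_j}\equiv 1\pmod m$, and set $l_{j+1}=l_j+u_jp^{e_j}$. Then
\begin{equation}\label{eq:e}
e_{j+1}\ge cl_j+cp^{e_j}>e_j+1+\log_pm.
\end{equation}
Hence $l_j$ converges to some $\alpha\in\mathbb{Z}_p$, and $v_p(l_j-\alpha)=e_j$. It follows that
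\[
p^{-1}\tau^{l_j}\le|l_j-\alpha|\le\tau^{l_j}.
\]
Since $l_{j+1}\equiv l_j+1\pmod m$, this gives the second property.

If $l_j<l<l_{j+1}$, then $0<l_{j+1}-l<mp^{e_j+1}$. By (\ref{eq:e}), $v_p(l_{j+1}-l)<e_{j+1}$, so
\[
v_p(l-\alpha)=v_p(l_{j+1}-l)\le e_j+1+\log_pm\le cl+2+\log_pm.
\]
Finally, if $0\le l<l_1$, then $v_p(l_1-l)\le\log_pl_1<e_1$, so $l\ne\alpha$. The first property therefore holds for $C$ small enough.
\end{proof}

\section{Appendix 2: An example with many end points}

Let $n\ge 1$ and $\chi\ge 1$. Choose monic polynomials $Q,P_1,\dots,P_n\in K[t]$ with $\deg Q=\chi+1$ and $\deg P_i=i\chi$, such that the roots of $QP_1\cdots P_n$ are simple, lie in $|t|\le 1$, and have pairwise distinct reductions. Choose real numbers $\gamma_1>\dots>\gamma_n>1$, and $c_i\in K$ with $|c_i|=\gamma_1\cdots\gamma_i$. Let $M$ be attached to the operator
\[
\partial^n+a_1\partial^{n-1}+\dots+a_n,\qquad a_i=c_iP_i/Q^i.
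\]
Let $X=\mathbb{P}^1$, and let $Z$ consist of $\infty$ and the roots of $Q$, so that $2g-2+\#Z=\chi$. By Fuchs' criterion, all singularities are regular. Hence $I_i=0$ and $d=\sum_i\deg P_i$.

Let $b$ be a root of $P_i$. The disc $D(b,1)$ is a component of $X^{\mathrm{an}}\setminus\Gamma_0$. At $x_{b,r}$ with $0<r<1$, we have $|a_i|=|c_i|r$, and $|a_j|=|c_j|$ for $j\ne i$. Put $a_0=1$. For $r$ close to $1$, the ratios $|a_j/a_{j-1}|$ are strictly decreasing in $j$ and exceed $1/r$. They are therefore the absolute values of the roots of $T^n+a_1T^{n-1}+\dots+a_n$. By Theorem~\ref{thm:sub}~(iii) and (iv),
\[
H_i(x_{b,r})=\frac{\omega^i}{|c_i|\,r}.
\]
Thus $H_i$ is not constant on $D(b,1)$, and this disc contains an end point of $\Gamma(M)$. There are $d$ such discs, and they are disjoint. So $\Gamma(M)$ has exactly $d$ end points outside $\Gamma_0$.

\end{document}
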